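\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ef}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gf}{\mathcal{G}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bro}{\boldsymbol{\rho}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\begin{document}

\title[Regularity for jump SDE's by a Fourier estimate]
{An elementary Fourier estimate and its applications to jump SDE's with non-degenerate drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A.~M.~Kulik's theorem on the smoothness of the transition density for the equation $dX_t=a(X_t)\,dt+dU_t$ in $\R^m$, where the drift is non-degenerate and the L\'evy measure of $U$ may be singular. No stochastic calculus of variations is used. To bound the characteristic function at a point $\xi$, we let the jumps move only inside intervals of length about $|\xi|^{-1/2}$. On this scale the phase is almost linear in the jump times, and ordinary integration by parts suffices.

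The hypotheses are the original ones, and the waiting time for a $C^k$ density is shortened. The same estimate yields Kulik's theorem on the smoothness of the invariant density. A short proof of his criterion for absolute continuity is also included.
\end{abstract}

\subjclass[2020]{Primary 60H10; Secondary 60G51, 60E10}
\keywords{L\'evy process, jump times, characteristic function, smooth density}
\maketitle

\section*{Introduction}

Let $U$ be a L\'evy process in $\R^m$ with L\'evy measure $\Pi$ and no Gaussian part, and let $X$ solve
\begin{equation}\label{sde}
X_t=x+\int_0^t a(X_s)\,ds+U_t ,
\end{equation}
where $a\in C^1(\R^m,\R^m)$ has at most linear growth. We are interested in the regularity of the law $P_{x,t}$ of $X_t$ and of the invariant distributions $P^*$. Kulik \cite{K} showed that a non-degenerate drift can make these laws smooth even when every $U_t$ has a singular law.

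The classical probabilistic methods do not reach this situation. Bismut's method \cite{Bi83} varies the sizes of the jumps and needs a regular L\'evy measure. Picard's method \cite{P} adds jumps and needs a power lower bound on the intensity of the small ones. For a linear drift one can work with an explicit characteristic function \cite{PZ,BK}.

For a non-linear drift and a general $\Pi$, one has to use the randomness of the jump times. This idea goes back to Carlen and Pardoux \cite{CP}, and it gave absolute continuity in \cite{K0,NS}. A related use of switching times appears in \cite{BHLM}. To obtain smoothness, \cite{K} builds Sobolev classes over time-stretching transformations, enlarges and conditions the probability space, iterates an integration-by-parts formula with singular terms, and bounds negative moments of Malliavin determinants.

Apart from \cite{K}, the work closest to ours is that of Bally and Cl\'ement \cite{BC}. They bound the characteristic function by integrating by parts in one jump time from each of several fixed subintervals, keeping the boundary terms. They allow more general jump coefficients. However, their result is one-dimensional, and their waiting time for a $C^k$ density is cubic in $k$, whereas in \cite{K} it is linear.

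Our purpose is an elementary proof of the main regularity theorem of \cite{K} at full strength. As in \cite{BC}, each jump time is used only once. The new point is to cut $[0,t]$ into intervals of length about $|\xi|^{-1/2}$, where $\xi$ is the frequency. When isolated jumps move inside such intervals, the derivatives of the phase $(\xi,X_t)$ in the jump times are almost constant. We therefore integrate by parts against a linear phase, dividing only by constants. What remains is to show that a fixed number of intervals contain a useful jump, and this is a binomial tail estimate.

Some further ideas are borrowed. The derivative in a jump time is computed in \cite{NS,K}. A net on the sphere is a standard device, used for instance in \cite[Section 6]{K}. Freezing coefficients on an interval whose length depends on the frequency occurs, in another setting, in \cite{FP}. Our proof of absolute continuity follows the plan of \cite[Section 4]{K}, shortened by the coarea formula and by the zero--one argument known from proofs of H\"ormander's theorem \cite{Bi81}. No result of these papers is assumed in the proofs.

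Section 1 contains the statements. In Section 2 the hypotheses of \cite{K} are converted into bounds for a single counting function. Section 3 collects three deterministic lemmas. Absolute continuity, smoothness of $P_{x,t}$ and smoothness of $P^*$ are proved in Sections 4, 5 and 6; the last two do not depend on Section 4.

\section{Main results}

\subsection{Definitions and notation}
Let $S_m$ be the unit sphere of $\R^m$, and put
$$
\Delta(y,u)=a(y+u)-a(y),\qquad V(w,\varrho)=\{u:|(u,w)|\ge\varrho|u|\},\quad w\in S_m,\ \varrho\in(0,1).
$$
We write $C_b^k$ for the functions whose derivatives of orders $0,\dots,k$ are continuous and bounded, and $(\Ff_s)$ for the augmented filtration of $U$. The first three definitions come from \cite{K}.

\begin{dfn}
The \emph{upper order index} of power $r\in\NN$ is
$$
\bro_r=\lim_{\varrho\to0+}\liminf_{\eps\to0+}\frac1{\ln(1/\eps)}\,\inf_{w\in S_m}\int_{V(w,\varrho)}\Bigl(\frac{|(u,w)|}{\eps}\wedge1\Bigr)^r\Pi(du).
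$$
\end{dfn}

\begin{dfn}
The drift $a$ is of class $\Kb_r$ if each $\varrho\in(0,1)$ admits a constant $D\in(0,1]$ with the following property. For all $y\in\R^m$ and $v\in S_m$ there is $w\in S_m$ such that
\begin{equation}\label{Kr}
|(\Delta(y,u),v)|\ge D|(u,w)|^r\quad\text{for } u\in V(w,\varrho),\ |u|<D .
\end{equation}
We put $\Kb_\infty=\bigcup_r\Kb_r$. (Requiring $D\le1$ is no restriction, since $D$ can always be decreased.)
\end{dfn}

\begin{dfn}
The \emph{wide cone condition} holds if each $w\in S_m$ admits $\varrho(w)\in(0,1)$ with $\Pi(V(w,\varrho(w)))=\infty$.
\end{dfn}

Our proofs use these notions only through the rate of the jumps that change the drift noticeably in a given direction.

\begin{dfn}
For $\delta>0$ and $v\ne0$ let
$$
A(y,v,\delta)=\{u:\ |u|\le1,\ |(\Delta(y,u),v)|\ge\delta|v|\},
$$
$$
N(\delta)=\inf_{y\in\R^m,\,v\neq0}\Pi(A(y,v,\delta)),\qquad \kappa=\liminf_{\delta\to0+}\frac{N(\delta)}{\ln(1/\delta)} .
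$$
\end{dfn}

\subsection{Existence of the density}
The first statement is Theorem 1.1 of \cite{K}. It needs no moment conditions.

\begin{thm}\label{T1}
Suppose that $\Pi(u:(\Delta(y,u),v)\ne0)=\infty$ for all $v\ne0$ and all $y$ with $|y-x|\le\eps_*$, where $\eps_*>0$. Then $P_{x,t}$ is absolutely continuous for every $t>0$.
\end{thm}

\subsection{Smoothness of the transition density}
The standing assumptions for the smoothness results of \cite{K} can be written as follows.

\smallskip
\noindent\textbf{(H)} The drift is $C^\infty$, each of its derivatives of positive order is bounded, and $\int|u|^p\,\Pi(du)<\infty$ for all $p\ge1$.
\smallskip

The main theorem is the following.

\begin{thm}\label{T2}
Assume \textup{(H)}, and let $k\ge0$ be an integer. If $t\kappa>2k+3m-1$, then $P_{x,t}$ has a density in $C_b^k$ for every $x$. This is the case if $a\in\Kb_r$ and
\begin{equation}\label{threshold}
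t\,\frac{\bro_{2r}}{2r}>2k+3m-1 .
\end{equation}
In particular, if $a\in\Kb_r$ and $\bro_{2r}=\infty$, the density is in $C_b^\infty$ for all $t>0$.
\end{thm}

Theorem 1.3 of \cite{K} gives $k$ bounded Sobolev derivatives when the left-hand side of \eqref{threshold} exceeds $\mathbf c(k,m)=\frac{2e}{e-1}(km+m^2+2m-2)$. Since
$$
\mathbf c(k,m)>2(k+3m-2)\ge 2k+3m-1 ,
$$
that theorem is contained in Theorem \ref{T2} for all $k$, $m$ and $r$.

\subsection{Smoothness of the invariant density}
The last statement contains Theorem 1.5 of \cite{K}.

\begin{thm}\label{T3}
Assume \textup{(H)}, and let $P^*$ be an invariant distribution with all moments finite. If $N(\delta)\to\infty$ as $\delta\to0+$, then $P^*$ has a density in $C_b^\infty$. This is the case if $a\in\Kb_\infty$ and the wide cone condition holds.
\end{thm}

The complementary results of \cite{K}, on convergence in variation and on irregularity at small times, are not treated here.

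\section{Sufficient conditions and an example}

\subsection{Lower bounds for $N(\delta)$}
The next proposition reduces Theorems \ref{T2} and \ref{T3} to their first assertions.

\begin{prop}\label{P2}
Let \textup{(H)} hold and $a\in\Kb_r$.

\textup{a)} We have $\kappa\ge\bro_{2r}/(2r)$.

\textup{b)} The wide cone condition implies that $N(\delta)\to\infty$ as $\delta\to0+$.
\end{prop}

\begin{proof}
a) Let $c<\bro_{2r}$. Choose $\varrho$ so that, for all small $\eps$ and all $w\in S_m$,
$$
\int_{V(w,\varrho)}\Bigl(\frac{|(u,w)|}{\eps}\wedge1\Bigr)^{2r}\Pi(du)\ge c\ln\frac1\eps .
$$
Given $y$ and $v\in S_m$, take $w$ from \eqref{Kr}. Where $|(u,w)|\le\eps^2$, the integrand is at most $(u,w)^2/\eps^2\le|u|$. Where $|u|\ge D$, it is at most $|u|/D$. All other points of the cone lie in $A(y,v,D\eps^{2r})$, and there the integrand is at most $1$. Hence
$$
N(D\eps^{2r})\ge c\ln\frac1\eps-\frac1D\int|u|\,\Pi(du),
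$$
and so $\kappa\ge c/(2r)$.

b) If $|w-w_0|<\varrho(w_0)/2$, then $V(w_0,\varrho(w_0))\subset V(w,\varrho(w_0)/2)$. By compactness there are $\varrho>0$ and finitely many cones $V_l$ of infinite measure such that every $V(w,\varrho)$ contains one of them. By \eqref{Kr} and monotone convergence,
\[
N(\delta)\ge\min_l\Pi\bigl(u\in V_l:\ |u|<D,\ D\varrho^r|u|^r\ge\delta\bigr)\to\infty .\qedhere
\]
\end{proof}

\subsection{An example}
Following \cite[Example 2.2]{K}, let $m=1$ and let $\Pi$ have unit atoms at the points $b^{-l}$, $l\in\NN$, where $b>1$. If (H) holds and $\inf|a'|>0$, then $\kappa=\bro_2=1/\ln b$. Theorem \ref{T2} gives a $C_b^k$ density for $t>2(k+1)\ln b$, while the condition of \cite{K} reads $t>\frac{4e}{e-1}(k+1)\ln b$. Linear growth in $k$ is unavoidable here, by \cite[Proposition 2.4]{K}.

\section{The solution as a function of the jump times}

\subsection{The pathwise equation}
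Fix $x$ and $t$. Equation \eqref{sde} makes sense with $U$ replaced by any c\`adl\`ag path $Z$ starting from $0$, because $Y=X-Z$ solves the ordinary equation $Y'=a(Y+Z)$. Define the matrices $\Ef_s^{s'}$, $s\le s'$, by
$$
\partial_{s'}\Ef_s^{s'}=\nabla a(X_{s'})\,\Ef_s^{s'},\qquad \Ef_s^s=I .
$$
They are invertible, and $\Ef_s^t=\Ef_0^t(\Ef_0^s)^{-1}$. Objects that belong to a second noise $\tilde Z$ carry a tilde. If $L$ is a Lipschitz constant of $a$ on a ball containing both trajectories, Gronwall's lemma gives
\begin{equation}\label{gron}
\sup_{s\le t}|Y_s-\tilde Y_s|\le Le^{Lt}\int_0^t|Z_s-\tilde Z_s|\,ds .
\end{equation}

Given a c\`adl\`ag path $z$ and vectors $u_1,\dots,u_q$, let $F(\bs)$ be the value $X_t$ for the noise
\begin{equation}\label{noise}
Z=z+\sum_ju_j\mathbf 1_{[s_j,t]},\qquad \bs=(s_j),\quad 0<s_1<\dots<s_q<t .
\end{equation}
We write $\partial_j=\partial/\partial s_j$.

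\begin{lem}\label{L1}
The function $F$ is Lipschitz. If $z$ is continuous at $s_j$, then
$$
\partial_jF(\bs)=-\Ef_{s_j}^t\Delta(X_{s_j-},u_j).
$$
\end{lem}

\begin{proof}
By linear growth, the trajectories for all $\bs$ stay in one ball. Since $Z_t$ does not depend on $\bs$, the first claim follows from \eqref{gron}.

Let $\tilde Z$ be obtained by replacing $s_j$ with $s_j+\eta$, where $\eta\to0$. Between these two times, the solution that has already jumped equals $X_{s_j-}+u_j+o(1)$, and the other equals $X_{s_j-}+o(1)$. So at the later of the two times $\tilde Y-Y=-\eta\Delta(X_{s_j-},u_j)+o(\eta)$. Afterwards the noises agree, and $\tilde Y-Y$ solves the linear equation with matrix $\int_0^1\nabla a(X+\theta(\tilde Y-Y))\,d\theta$. This matrix tends to $\nabla a(X)$ uniformly, which gives the formula.
\end{proof}

\subsection{Mixed derivatives}
In this subsection and in Sections 5 and 6 we assume (H) and put $L=1\vee\sup\|\nabla a\|$. We also fix $n\in\NN$ and $\gamma\in(0,1)$. The symbol $C_t$ stands for any quantity $Ce^{Ct}$, where $C\ge1$ depends only on $a$, $n$, $\gamma$ and the law of $U$. Its value may change from one occurrence to the next.

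The matrices $\Ef_s^{s'}$, $s\le s'\le t$, and their inverses have norm at most $e^{Lt}$. From \eqref{gron}, the boundedness of $\nabla^2a$ and the identity
$$
\Ef_s^t-\tilde\Ef_s^t=\int_s^t\Ef_{s'}^t\bigl[\nabla a(X_{s'})-\nabla a(\tilde X_{s'})\bigr]\tilde\Ef_s^{s'}ds'
$$
we get
\begin{equation}\label{stab}
|Y_s-\tilde Y_s|+\|\Ef_s^t-\tilde\Ef_s^t\|\le C_t\int_0^t|Z_{s'}-\tilde Z_{s'}|\,ds',\qquad s\le t .
\end{equation}

For a set of indices $B=\{j_1<\dots<j_p\}$ put $\partial_B=\partial_{j_1}\cdots\partial_{j_p}$. Thus no variable is differentiated twice, and the latest one is differentiated first.

\begin{lem}\label{L2}
Let $z$ be continuous and $|u_j|\le1$ for all $j$. For $1\le\#B\le n$, the derivative $\partial_BF$ exists, is continuous, and satisfies $|\partial_BF|\le C_t$. The bound does not depend on $x$, $z$, $q$ or the $u_j$.
\end{lem}

\begin{proof}
Let $\Phi_s^{s'}$ be the flow map that takes the state at time $s$ to the state at time $s'-$, so that $\nabla\Phi_s^{s'}(X_s)=\Ef_s^{s'}$. By the variational equations and Gronwall's lemma, its derivatives of orders $1,\dots,n$ are bounded by $C_t$, whatever the noise is.

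We claim that $\partial_BF=G_B(X_{s_l-})$, where $l=\min B$ and the function $G_B$ does not depend on $s_1,\dots,s_{l-1}$. For $B=\emptyset$ this holds with $G_B(y)=y$, $l=q+1$ and $s_{q+1}=t$. Suppose it holds for $B$, and let $j<l$. Apply Lemma \ref{L1} on $[0,s_l]$, with the jumps $u_1,\dots,u_{l-1}$. By the chain rule, the claim holds for $B\cup\{j\}$ with
$$
G_{B\cup\{j\}}(y)=-\nabla\bigl(G_B\circ\Phi_{s_j}^{s_l}\bigr)(y+u_j)\,\Delta(y,u_j).
$$
The function $\Delta(\cdot,u)$ and each of its derivatives are bounded uniformly in $|u|\le1$. By induction, for $B\ne\emptyset$ the derivatives of $G_B$ of orders $0,\dots,n-\#B$ are bounded by $C_t$ and are continuous in $(y,\bs)$.
\end{proof}

\subsection{Integrals with an almost linear phase}

\begin{lem}\label{L3}
Let $Q$ be a product of $n$ open intervals of length $h$, and let $\phi:Q\to\R$ be continuous together with all $\partial_B\phi$. Suppose that, for some $M\ge1$ and non-zero real constants $\lambda_1,\dots,\lambda_n$,
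$$
|\partial_j\phi-\lambda_j|\le M/h\quad(1\le j\le n),\qquad |\partial_B\phi|\le(M/h)^{\#B}\quad(\#B\ge2).
$$
Then
$$
\Bigl|h^{-n}\int_Qe^{i\phi(\bs)}d\bs\Bigr|\le\prod_{j=1}^n\frac{3nM}{h|\lambda_j|}.
$$
\end{lem}

\begin{proof}
By scaling we may take $h=1$. It is enough to bound the integral over closed cubes inside $Q$. Write $e^{i\phi}=e^{i(\lambda,\bs)}e^{iR}$, where $R=\phi-(\lambda,\bs)$. Then
$$
\partial_Be^{iR}=e^{iR}\sum_\pi\prod_{B'\in\pi}i\,\partial_{B'}R ,
$$
where $\pi$ runs over the partitions of $B$. There are at most $n^n$ of them, so $|\partial_Be^{iR}|\le(nM)^n$ for every $B$. Now integrate by parts once in each of $s_n,\dots,s_1$, in this order, always integrating the factor $e^{i\lambda_js_j}$. Each step gives two boundary terms and one integral. We end with $3^n$ terms, each of modulus at most $(nM)^n\prod_j|\lambda_j|^{-1}$.
\end{proof}

\section{Absolute continuity of the law of the solution}

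\begin{proof}[Proof of Theorem \ref{T1}]
For a jump time $\tau$ of $U$ put $b_\tau=(\Ef_0^\tau)^{-1}\Delta(X_{\tau-},U_\tau-U_{\tau-})$, and let $H_s$ be the span of $\{b_\tau:\tau<s\}$. These subspaces increase with $s$, so for all small $s>0$ they equal $H=\bigcap_{s>0}H_s$. By Blumenthal's zero--one law, $H$ is a.s.\ non-random.

Suppose that some $v\ne0$ is orthogonal to $H$. Then the stopping time
$$
\sigma=\inf\{s:\ v\not\perp H_s\ \text{ or }\ |X_s-x|>\eps_*\}
$$
is a.s.\ positive, and at most one jump time $\tau\le\sigma$ has $(b_\tau,v)\ne0$. But by the compensation formula the expected number of such times is
$$
E\int_0^\sigma\Pi\Bigl(u:\bigl(\Delta(X_{s-},u),[(\Ef_0^s)^*]^{-1}v\bigr)\ne0\Bigr)ds=\infty .
$$
This contradiction shows that $H_t=\R^m$ a.s. Hence $P(\Omega_\eps)\to1$ as $\eps\to0$, where $\Omega_\eps$ is the event that $\R^m$ is spanned by those $b_\tau$, $\tau<t$, which come from jumps of size greater than $\eps$.

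Write $U$ in the form \eqref{noise}, where $u_1,\dots,u_q$ are these jumps. Given $z$, $q$ and the $u_j$, the vector $\bs$ is uniform on the simplex. For almost every $\bs$, the function $F$ is differentiable at $\bs$ and $z$ is continuous at all $s_j$. By Lemma \ref{L1}, $\nabla F(\bs)$ therefore has rank $m$ a.s.\ on $\Omega_\eps$; in particular $q\ge m$ there. For a Borel null set $\Gamma\subset\R^m$, the coarea formula for Lipschitz maps \cite[Section 3.4]{EG} gives
$$
\int_{F^{-1}(\Gamma)}\sqrt{\det(\nabla F\,\nabla F^*)}\,d\bs=\int_\Gamma\mathcal H^{q-m}(F^{-1}(y))\,dy=0 ,
$$
where $\mathcal H^{q-m}$ is Hausdorff measure. Thus $P(\{X_t\in\Gamma\}\cap\Omega_\eps)=0$, and we let $\eps\to0$.
\end{proof}

\section{Smoothness of the transition density}

\subsection{The Fourier estimate}
Both smoothness theorems follow from one bound for $\varphi_{x,t}(\xi)=Ee^{i(\xi,X_t)}$.

\begin{prop}\label{main}
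Assume \textup{(H)}, and let $n\in\NN$, $\gamma\in(0,1)$. There is $C\ge1$ such that, for all $x\in\R^m$, $t>0$, $\delta\in(0,1)$ and $|\xi|\ge\max(C,t^{-2})$,
\begin{equation}\label{fourier}
|\varphi_{x,t}(\xi)|\le Ce^{Ct}\left[\Bigl(\frac{1+|x|}{\delta|\xi|^{1/2}}\Bigr)^n+\delta^{1-m}e^{-\gamma tN(\delta)}\right].
\end{equation}
\end{prop}

We first set up the proof. By (H) the jumps of $U$ are summable. Adding a constant vector to $a$ does not change $\Delta$, so we may assume that $U$ is the sum of its jumps. Put
$$
\Sigma_s=\sum_{\tau\le s}|U_\tau-U_{\tau-}|,\qquad W=1+|x|+\Sigma_t .
$$
By (H), $E\Sigma_t^n\le\lceil t\rceil^nE\Sigma_1^n<\infty$. Hence $EW^n\le C_t(1+|x|)^n$.

Let $h=t/\lceil t|\xi|^{1/2}\rceil$, so that
\begin{equation}\label{h}
\tfrac12|\xi|^{-1/2}\le h\le|\xi|^{-1/2}\le1 .
\end{equation}
If $\delta\le Lh$, then $\delta|\xi|^{1/2}\le L$, and \eqref{fourier} is trivial for $C\ge L^n$. So let $\delta>Lh$. Then every set $A(y,v,\delta)$ lies in $\{h<|u|\le1\}$.

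Put $t_j=jh$ and $I_j=(t_j,t_{j+1})$ for $0\le j<t/h$. Almost surely there is no jump at a grid point. Call $I_j$ \emph{simple} if it contains a jump $u_j$ with $h<|u_j|\le1$, and the sizes of all its other jumps add up to at most $h$. Let $J$ be the set of indices of the simple intervals.

The jumps of size greater than $h$ form a compound Poisson process, independent of the smaller jumps. Consequently, for a Borel set $A\subset\{h<|u|\le1\}$,
\begin{equation}\label{simple}
P(j\in J,\ u_j\in A)=h\,\Pi(A)\,P(\Sigma_h\le h)\ge\sqrt\gamma\,h\,\Pi(A).
\end{equation}
The inequality holds once $C$ is large, because $h\le C^{-1/2}$ and
$$
P(\Sigma_h>h)\le h^{-1}E(\Sigma_h\wedge h)\le\int(|u|\wedge h)\,\Pi(du)\to0,\qquad h\to0 .
$$

\subsection{Counting the useful jumps}
For $j\in J$ put
$$
g_j=\Ef_{t_j}^t\Delta(X_{t_j},u_j).
$$
Let $\Omega_0$ be the event that at least $n$ indices $j\in J$ satisfy
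\begin{equation}\label{useful}
|(g_j,\xi)|\ge\tfrac12e^{-2Lt}\delta|\xi| .
\end{equation}

\begin{lem}\label{L4}
$1-P(\Omega_0)\le C_t\,\delta^{1-m}e^{-\gamma tN(\delta)}$.
\end{lem}

\begin{proof}
Fix $v\in S_m$ and put $v_j=[(\Ef_0^{t_j})^*]^{-1}v$. Let $\chi_j(v)$ be the indicator of the event $\{j\in J,\ u_j\in A(X_{t_j},v_j,\delta)\}$. Both $X_{t_j}$ and $v_j$ are $\Ff_{t_j}$-measurable, so \eqref{simple} gives $E[\chi_j(v)\,|\,\Ff_{t_j}]\ge\sqrt\gamma\,hN(\delta)$. With $\theta=1-\sqrt\gamma$ we get
$$
E[\theta^{\chi_j(v)}\,|\,\Ff_{t_j}]\le1-\gamma hN(\delta)\le e^{-\gamma hN(\delta)} .
$$
Markov's inequality and successive conditioning now give
\begin{equation}\label{binom}
P\Bigl(\sum_j\chi_j(v)<n\Bigr)\le\theta^{-n}E\,\theta^{\sum_j\chi_j(v)}\le\theta^{-n}e^{-\gamma tN(\delta)} .
\end{equation}

Let $\eps=\delta e^{-2Lt}/(2L)$, and take an $\eps$-net of $S_m$ with at most $C_t\delta^{1-m}$ points. By \eqref{binom} and the union bound, it suffices to show that $\Omega_0$ occurs whenever $\sum_j\chi_j(v)\ge n$ for all $v$ in the net.

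Put $w=(\Ef_0^t)^*\xi$, and choose $v$ in the net within distance $\eps$ of $w/|w|$. If $\chi_j(v)=1$, then the vector $b_j=(\Ef_0^{t_j})^{-1}\Delta(X_{t_j},u_j)$ satisfies
$$
|b_j|\le Le^{Lt},\qquad |(b_j,v)|\ge\delta|v_j|\ge\delta e^{-Lt}.
$$
Since $|w|\ge e^{-Lt}|\xi|$, we obtain
\[
|(g_j,\xi)|=|(b_j,w)|\ge|w|\bigl(\delta e^{-Lt}-\eps Le^{Lt}\bigr)\ge\tfrac12e^{-2Lt}\delta|\xi| .\qedhere
\]
\end{proof}

\subsection{Averaging over the jump times}
Let $z$ be the path $U$ with the jumps $u_j$, $j\in J$, removed. Let $\Gf$ be the $\sigma$-algebra generated by $z$, $J$ and $(u_j)_{j\in J}$. Given that an interval contains exactly one jump of size greater than $h$, the time of this jump is uniform, and is independent of its value and of the smaller jumps. Different intervals are independent. Therefore
\begin{equation}\label{cond}
E[e^{i(\xi,X_t)}\,|\,\Gf]=h^{-\#J}\int_{Q_J}e^{i(\xi,F(\bs))}d\bs,\qquad Q_J=\prod_{j\in J}I_j ,
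\end{equation}
where $F$ is defined by \eqref{noise}, with the jumps indexed by $J$.

\begin{lem}\label{L5}
On $\Omega_0$, the right-hand side of \eqref{cond} has modulus at most $C_t\bigl(W/(\delta|\xi|^{1/2})\bigr)^n$.
\end{lem}

\begin{proof}
Fix a sample path in $\Omega_0$. The argument is deterministic: $U$, $X$, $\Ef$, $W$ and the $g_j$ refer to this path and do not depend on the integration variable $\bs$.

Consider the polygonal interpolations of $z$ along finer and finer partitions that contain all $t_j$. They converge to $z$ in $L_1[0,t]$ and agree with $z$ at $t$. By \eqref{gron} the corresponding functions $F$ converge uniformly. It is thus enough to prove the bound with $z$ replaced by such a polygon, and then Lemmas \ref{L1} and \ref{L2} apply at every $\bs$.

For $\bs\in Q_J$, let $\tilde Z$ be the resulting noise \eqref{noise}. It equals $U$ at the grid points, and on each $I_j$ its variation is at most that of $U$. Hence $\int_0^t|\tilde Z_s-U_s|\,ds\le2h\Sigma_t$, and \eqref{stab} gives
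$$
|\tilde X_{t_j}-X_{t_j}|+\|\tilde\Ef_{t_j}^t-\Ef_{t_j}^t\|\le C_thW .
$$
Next, $|\tilde Z|\le\Sigma_t$, so $|a(\tilde X)|\le C_tW$ by Gronwall's lemma. On a simple interval the polygon varies by at most $h$. Thus
$$
|\tilde X_{s_j-}-\tilde X_{t_j}|+\|\tilde\Ef_{s_j}^t-\tilde\Ef_{t_j}^t\|\le C_thW,\qquad j\in J .
$$
By Lemma \ref{L1}, $\partial_jF=-\tilde\Ef_{s_j}^t\Delta(\tilde X_{s_j-},u_j)$. The function $\Delta(\cdot,u_j)$ is bounded by $L$ and is $2L$-Lipschitz, so the last two displays yield
\begin{equation}\label{linear}
|\partial_jF(\bs)+g_j|\le C_thW\qquad\text{for all }\bs\in Q_J,\ j\in J .
\end{equation}

Put $\phi=(\xi,F)$ and $\lambda_j=-(\xi,g_j)$. Since $|\xi|\le h^{-2}$, estimate \eqref{linear} and Lemma \ref{L2} give
$$
|\partial_j\phi-\lambda_j|\le C_tW/h,\qquad |\partial_B\phi|\le C_th^{-2}\le(C_tW/h)^{\#B}\quad(2\le\#B\le n).
$$
Choose $n$ indices that satisfy \eqref{useful}. For them, $h|\lambda_j|\ge\frac14e^{-2Lt}\delta|\xi|^{1/2}$ by \eqref{h}. Apply Lemma \ref{L3} with $M=C_tW$ in these $n$ variables, keeping the others fixed, and then average over the others. This gives the stated bound.
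\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We have
$$
|\varphi_{x,t}(\xi)|\le E\bigl|E[e^{i(\xi,X_t)}\,|\,\Gf]\bigr|\le\frac{C_t\,EW^n}{(\delta|\xi|^{1/2})^n}+1-P(\Omega_0).
$$
Here we bounded the random variable $|E[e^{i(\xi,X_t)}\,|\,\Gf]|$ pointwise, by Lemma \ref{L5} on $\Omega_0$ and by $1$ elsewhere, so $\Omega_0$ need not belong to $\Gf$. It remains to use $EW^n\le C_t(1+|x|)^n$ and Lemma \ref{L4}.
\end{proof}

\subsection{The proof of Theorem \ref{T2}}
Since $t\kappa>2k+3m-1$, we can choose $\kappa'<\kappa$ and $\gamma\in(0,1)$ such that
$$
\beta=\tfrac\gamma2\,(\gamma t\kappa'-m+1)>k+m .
$$
Take $n\ge2\beta/(1-\gamma)$ and $\delta=|\xi|^{-\gamma/2}$ in \eqref{fourier}. For large $|\xi|$ we have $N(\delta)\ge\kappa'\ln(1/\delta)$, and both terms are $O(|\xi|^{-\beta})$. Hence $(1+|\xi|)^k\varphi_{x,t}(\xi)$ is integrable, and Fourier inversion gives a density in $C_b^k$. The remaining assertions follow from Proposition \ref{P2}\,a). \qed

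\section{Smoothness of the invariant density}

\begin{proof}[Proof of Theorem \ref{T3}]
By invariance, the characteristic function of $P^*$ equals
$$
\varphi^*(\xi)=\int\varphi_{x,t}(\xi)\,P^*(dx)
$$
for every $t>0$, so $t$ may depend on $\xi$. Fix $n$, take $\gamma=1/2$, and let $C$ be the constant of Proposition \ref{main}. Choose $t=C^{-1}\ln|\xi|$ and $\delta=|\xi|^{-1/4}$. For large $|\xi|$, estimate \eqref{fourier} gives
$$
|\varphi^*(\xi)|\le C|\xi|\left[|\xi|^{-n/4}\int(1+|x|)^nP^*(dx)+|\xi|^{(m-1)/4-N(\delta)/(2C)}\right].
$$
Since $N(\delta)\to\infty$, this is $O(|\xi|^{1-n/4})$. As $n$ is arbitrary, $P^*$ has a density in $C_b^\infty$. The last assertion follows from Proposition \ref{P2}\,b).
\end{proof}

\end{document}
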